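# The minimax rate of distributionally robust convex optimization for every law-invariant uncertainty set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy, Carmon, Duchi and Sidford left open whether χ²-constrained distributionally robust optimization (DRO) needs ρ/ε² or ρ/ε³ stochastic gradients. We show that the answer is Θ((1+ρ)/ε²), as one case of a general law. For every law-invariant uncertainty set, the dimension-free minimax error with n samples is, up to universal constants, the largest robust risk of a bounded loss with root-mean-square n^{-1/2} (in normalized units). For every φ-divergence ball, an explicit method using one gradient per sample attains this rate with no logarithmic loss. For all other law-invariant sets, a one-pass method attains it up to a factor √log n. The upper bounds also cover penalized objectives.

## 1. Problem and results

Let $\mathcal X\subset\mathbb R^d$ be compact and convex with diameter at most $D$. Each loss $\ell(\cdot;s)$ is convex and $G$-Lipschitz, with values in $[0,B]$ on $\mathcal X$. We minimize
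$$F(x)=\mathcal R(\ell(x;S)),\qquad S\sim P\text{ unknown}.$$

A *risk measure* $\mathcal R$ is a convex, monotone functional of bounded random variables that depends only on their law and satisfies $\mathcal R(Z+a)=\mathcal R(Z)+a$. It is *coherent* if it is also positively homogeneous. The coherent ones are the DRO objectives $\sup_{w\in\mathcal U}\mathbb E[wZ]$, where $\mathcal U$ is a law-invariant set of likelihood ratios. The main example is the *φ-divergence ball*
$$\mathcal U=\{w\ge0:\ \mathbb Ew=1,\ \mathbb E\phi(w)\le\rho\}.$$
Here $\rho>0$, and $\phi:[0,\infty)\to[0,\infty]$ is convex, lower semicontinuous and finite near 1, with $\phi(1)=0$.

Let $\mathfrak M_n$ be the minimax value of $\mathbb EF(\hat x)-\min F$ given $n$ i.i.d. samples, in the worst case over $d,\mathcal X,\ell$. Let $\mathfrak M_n^{\rm FO}\ge\mathfrak M_n$ be the same quantity when each sample is used only once, to evaluate the loss and a subgradient at one point.

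### Previous results

- Levy et al. [1] determined the complexity of conditional value at risk (CVaR) and of the χ² penalty up to logarithmic factors. For the χ² ball they proved $\tilde O(\rho\varepsilon^{-3})$, against the lower bound $\Omega(\rho\varepsilon^{-2})$ of Duchi and Namkoong [2]. They posed the gap as an open problem. I know of no later improvement that is independent of both dimension and support size.
- The bounds for Cressie–Read balls in [2, 3] depend on the dimension or VC dimension. Carmon and Hausler [4] use $\tilde O(N\varepsilon^{-2/3}+\varepsilon^{-2})$ gradients when $P$ has $N$ atoms.
- Stochastic methods exist for KL balls with an added penalty [5] and for spectral risks with Lipschitz spectrum [6]. For mean–semideviation of order two, the worst-case complexity is $\tilde\Theta(\varepsilon^{-4})$ under moment assumptions weaker than ours [7].
- Li [8] treats general φ, for the problem of estimating the risk of one fixed loss.

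### New results

Define the $L^2$ modulus of continuity
$$\omega_B(\delta)=\sup\{\mathcal R(Z')-\mathcal R(Z):\ 0\le Z,Z'\le B,\ \|Z'-Z\|_2\le\delta\}.$$
Testing on constants, and subdividing the segment from $Z$ to $Z'$, give
$$\omega_B(\delta)\ge\min(\delta,B),\qquad \omega_B(t)\le(1+t/\delta)\,\omega_B(\delta).\tag{1}$$
If $\mathcal R$ is coherent, subadditivity lets us take $Z=0$, and then $\omega_{B/2}\ge\omega_B/2$.

Throughout, $C$ and the constants in $\asymp$ are universal. In particular, they do not depend on $\mathcal R$.

**Theorem 1 (minimax rate).** For every risk measure, $\mathfrak M_n\le C\,\omega_B((GD+B)/\sqrt n)$. If $B\le GD$, then also $\mathfrak M_n\ge\frac16\omega_{B/2}(GD/\sqrt n)$. Hence, for every coherent risk measure and $B\le GD$,
$$\boxed{\ \mathfrak M_n\asymp\sup\{\mathcal R(Z):\ 0\le Z\le B,\ \|Z\|_2\le GD/\sqrt n\}.\ }$$

**Theorem 2 (optimal method for every φ-ball).** For every φ-divergence ball, the algorithm of Section 3 satisfies
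$$\mathbb EF(\bar x)-\min F\le28\,\omega_B\big((GD+B)/\sqrt n\big).$$
Thus $\mathfrak M_n^{\rm FO}\asymp\mathfrak M_n$ when $B\le GD$. Each iteration costs one projected stochastic gradient step, one scalar concave maximization and $O(\log n)$ scalar operations.

For $\phi(w)=(w-1)^2/2$ the bound is at most $28(GD+B)\sqrt{(1+2\rho)/n}$. This settles the open problem of [1].

**Theorem 3 (one pass for every risk measure).** For every risk measure,
$$\mathfrak M_n^{\rm FO}\le C\,\omega_B\Big(\big(GD+B\sqrt{\log 2n}\big)/\sqrt n\Big).$$

Section 7 evaluates the rate for $B=GD=1$ and $n\ge3$. Each entry below is capped at 1.

| Objective | Order of $\mathfrak M_n$ |
|---|---|
| χ² ball | $\sqrt{(1+\rho)/n}$ |
| CVaR at level α | $1/\sqrt{\alpha n}$ |
| $\lVert w\rVert_k\le A$, with $k\ge2$ | $\sqrt{A^{k/(k-1)}/n}$ |
| $\lVert w\rVert_k\le A$, with $1<k<2$, $A\ge2$ | $A\,n^{-(k-1)/k}$ |
| KL ball, $\rho\ge1$ | $\rho/\log n$ |
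| Any φ-ball | $\sup_p\mathcal R(\mathrm{Bernoulli}(p))\min(1,1/\sqrt{np})$ |
| $\int_0^1\sqrt{\mathbb P(Z>z)}\,dz$ | $\sqrt{(\log n)/n}$ |

**Scope.** The lower bound uses dimension $2n$. For non-coherent risks, the two sides of Theorem 1 use the ranges $B/2$ and $B$. Outside φ-balls, I do not know whether the $\sqrt{\log n}$ in Theorem 3 is necessary. Theorems 1 and 3 count samples and gradients, and do not charge for convex computations with the known functional $\mathcal R$.

The form of Theorem 1 follows the modulus principle of Donoho and Liu [9] for estimating functionals.

We use two standard regret bounds for linear losses $v_t$ and step size $\gamma$ [10]. Projected gradient descent on a set of diameter $D$ has regret at most $D^2/(2\gamma)+\frac\gamma2\sum\|v_t\|^2$. Exponential weights on $N$ experts has regret at most $(\log N)/\gamma+\frac\gamma2\sum\|v_t\|_\infty^2$. We write $\mathbb E_t$ for expectation over the fresh sample $S_t$ given the past.

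## 2. The lower bound

Let $\delta=GD/\sqrt n$. Take $0\le Z,Z'\le B/2$ on $(0,1)$ with $\|Z'-Z\|_2\le\delta$, and put $\Delta=(Z'-Z)_+$.

Partition $(0,1)$ into $2n$ cells of equal probability, in decreasing order of $\Delta$. Let $r_i$ be the essential supremum of $\Delta$ on cell $i$. Since $r_{i+1}^2$ is at most the mean of $\Delta^2$ on cell $i$,
$$\sum_ir_i^2\le B^2/4+2n\delta^2\le\tfrac94(GD)^2.$$
So $\mathcal X=\prod_i[0,2r_i/(3G)]$ has diameter at most $D$.

Choose a hidden vector $v\in\{0,1\}^{2n}$ uniformly at random. A sample is $(u,v_i)$, where $u$ is uniform and $i$ is its cell. With $0/0=0$, set
$$\ell(x;u,v_i)=Z(u)+\tfrac56\Delta(u)+\frac{\Delta(u)}{r_i}\Big|Gx_i-\tfrac23r_iv_i\Big|.$$
This loss is convex and $G$-Lipschitz with values in $[0,B]$, and $\min F=\mathcal R(Z+\frac56\Delta)$.

Cell $i$ is unseen with probability $(1-\frac1{2n})^n\ge\frac12$. In that case $\hat x$ is independent of $v_i$. Hence $\mathbb E|G\hat x_i-\frac23r_iv_i|\ge r_i/6$. Jensen's inequality and monotonicity give $\mathbb EF(\hat x)\ge\mathcal R(Z+\Delta)$. By convexity, the expected excess risk is at least
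$$\mathcal R(Z+\Delta)-\mathcal R(Z+\tfrac56\Delta)\ge\tfrac16[\mathcal R(Z+\Delta)-\mathcal R(Z)]\ge\tfrac16[\mathcal R(Z')-\mathcal R(Z)].$$
Take the supremum over $Z,Z'$. ∎

## 3. Every φ-divergence ball: proof of Theorem 2

The difficulty is learning the Lagrange multiplier of the divergence constraint, whose stochastic gradient has large variance. We replace it by counters that track *clipped* divergences. We also add a small quadratic penalty on the weights, which pays for all gradient second moments. The counters resemble virtual queues [11], and the penalty is in the spirit of self-bounding arguments [12].

### The algorithm

Rescale so that $B=G=\rho=1$. Let $\delta=(D+1)/\sqrt n$, and let $\omega$ be $\omega_1(\delta)$ or any upper bound on it. We prove error at most $28\omega$, so we may assume $\omega\le1/12$. Put $\gamma=\delta^2/\omega$. By (1),
$$\gamma\le\omega,\qquad (D+1)^2/(n\gamma)=\omega.$$

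Let $m=\max\{\theta\in[0,1]:\phi(1-\theta)\le1\}$. Use the grid $\lambda_k=2^k\omega$ for those $k\ge0$ with $\lambda_k\le\max(m,\omega)$. Define
$$H_\lambda(w)=\min\{\lambda\phi(w),|w-1|\},\qquad \psi_k(a)=\tfrac12a_+^2+2^{-k}(a+2)_+^2.$$

Start from any $x_1\in\mathcal X$ and $\eta_1\in[0,1]$, with counters $A_{k,1}=0$. At step $t$, observe $Z_t=\ell(x_t;S_t)$ and a subgradient $g_t$, and set
$$\begin{aligned}
\Lambda_t&=\omega+\textstyle\sum_k\lambda_k\psi_k'(A_{k,t}),\\
W_t&=\arg\max_{w\ge0}\{w(Z_t-\eta_t)-\Lambda_t\phi(w)-6\gamma w^2\},\\
x_{t+1}&=\Pi_{\mathcal X}(x_t-\gamma W_tg_t),\\
\eta_{t+1}&=\Pi_{[0,1]}(\eta_t-\gamma(1-W_t)),\\
A_{k,t+1}&=A_{k,t}+\gamma(H_{\lambda_k}(W_t)-\lambda_k).
\end{aligned}$$
Output $\bar x=\frac1n\sum_{t\le n}x_t$. The objective defining $W_t$ decreases beyond $1/(12\gamma)\ge1$, so $12\gamma W_t\le1$.

### The counters

Call $k$ *clipped at $w$* if $\lambda_k\phi(w)>2|w-1|$.

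**Lemma 4.** If $0\le w\le1/\gamma$, $\phi(w)<\infty$ and some $k$ is clipped at $w$, then $\gamma(w-1)^2\le2\omega\phi(w)$.

*Proof.* If $w\le2$, then $\gamma(w-1)^2\le\omega|w-1|\le\omega\phi(w)$, since $\lambda_k\le1$. If $w>2$ and $k=0$, then $\gamma(w-1)^2\le w-1\le\omega\phi(w)$.

Otherwise $w>2$ and $\lambda_k\le m$. Then $\theta=(w-1)/\phi(w)<m/2$, so $\phi(1-\theta)\le1/2$ by convexity. Let $E$ be an event of probability $p=1/(2\phi(w))\le1/4$. Consider the likelihood ratio equal to $w$ on $E$ and to $1-\frac{\theta}{2(1-p)}\in[1-\theta,1]$ elsewhere. It has mean 1 and divergence at most 1.

Testing it on $\min(1,\delta/\sqrt p)\mathbf 1_E$ gives $\omega\ge\min(pw,\sqrt p\,w\delta)$. If $\omega\ge pw$, then $\gamma w^2\le w\le\omega/p$. In the other case, $\gamma w^2=\delta^2w^2/\omega\le\omega/p$. ∎

**Lemma 5.** For every $\lambda\in[\omega,\max(m,\omega)]$,
$$\sum_t(H_\lambda(W_t)-\lambda)\le\frac{10}\gamma+\sum_t\big[\Lambda_t(\phi(W_t)-1)+5\gamma W_t^2+9\omega\big].$$

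*Proof.* Let $\Psi_t=\sum_k\psi_k(A_{k,t})$. Fix $t$, drop it from the notation, and write $H_k=H_{\lambda_k}(W)$. Each counter increases by at most 1, and $(H_k-\lambda_k)^2\le H_k^2+\lambda_k^2$. So the increment of $\psi_k$, divided by $\gamma$, is at most
$$\begin{aligned}
&\psi_k'(A_k)\lambda_k(\phi(W)-1)-\psi_k'(A_k)(\lambda_k\phi(W)-H_k)+\tfrac\gamma2H_k^2\mathbf 1_{\{A_k\ge-1\}}\\
&\qquad+\tfrac\gamma2\lambda_k^2+\gamma2^{-k}((W-1)^2+1).
\end{aligned}$$
The second term is never positive. If $k$ is clipped and $A_k\ge-1$, then $\psi_k'(A_k)\ge2^{1-k}$, and Lemma 4 gives
$$\psi_k'(A_k)(\lambda_k\phi(W)-H_k)\ge\omega\phi(W)\ge\tfrac\gamma2H_k^2.$$
So the second term cancels the third for every clipped $k$.

Over the unclipped $k$, a geometric sum gives $\sum H_k^2\le\sum(\lambda_k\phi(W))^2\le6(W-1)^2$. Also $\sum\lambda_k^2\le4/3$ and $\sum2^{-k}\le2$. Therefore
$$\begin{aligned}
(\Psi_{t+1}-\Psi_t)/\gamma&\le(\Lambda-\omega)(\phi(W)-1)+\gamma(5(W-1)^2+3)\\
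&\le\Lambda(\phi(W)-1)+5\gamma W^2+9\omega.
\end{aligned}$$

Choose $k$ with $\lambda_k\le\lambda\le2\lambda_k$. Since $H_\lambda\le(\lambda/\lambda_k)H_{\lambda_k}$, the left side of the lemma is at most $2(A_{k,n+1})_+/\gamma\le(\Psi_{n+1}+2)/\gamma$. Sum the increments and use $\Psi_1\le8$. ∎

### Completing the proof

*The iterates.* Put $Y_t=Z_t-12\gamma W_t$. By first-order optimality, $W_t$ maximizes $w(Y_t-\eta_t)-\Lambda_t\phi(w)$. Conditionally on the past, weak duality gives
$$\mathcal R(Y_t)\le\eta_t+\Lambda_t+\mathbb E_t[W_t(Y_t-\eta_t)-\Lambda_t\phi(W_t)].$$
Since $12\gamma W_t\in[0,1]$, inequality (1) gives
$$\mathcal R(12\gamma W_t)\le\omega\Big(1+\frac{12\gamma}\delta\sqrt{\mathbb E_tW_t^2}\Big)\le7\omega+6\gamma\mathbb E_tW_t^2.$$
By subadditivity,
$$F(x_t)\le7\omega+\mathbb E_t\big[W_tZ_t+\eta_t(1-W_t)+\Lambda_t(1-\phi(W_t))-6\gamma W_t^2\big].\tag{2}$$

*The comparator.* Let $x^*$ minimize $F$, and put $Z_t^*=\ell(x^*;S_t)$. Define $J_\lambda(a)=\sup_{w\in\operatorname{dom}\phi}\{(w-1)a-\lambda\phi(w)\}$. Lagrange duality [13] states that
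$$F(x^*)=\min_{\lambda\ge0,\ \eta\in\mathbb R}\mathbb E[Z_t^*+\lambda+J_\lambda(Z_t^*-\eta)].$$
The minimum is attained because φ is finite near 1.

The function $J_\lambda$ is convex and nonnegative with $J_\lambda(0)=0$, so we may take $\eta\in[0,1]$. Every feasible $w$ has $\mathbb E(w-1)_+=\mathbb E(1-w)_+\le m$, by Jensen's inequality applied to $\min(w,1)$. Hence the optimal $\lambda$ is at most $F(x^*)-\mathbb EZ_t^*\le m$. Replace it by $\max(\lambda,\omega)$, which raises the dual objective by at most $\omega$.

For $|a|\le1$ we have $(w-1)a\le J_\lambda(a)+H_\lambda(w)$. Thus
$$\mathbb E[W_tZ_t^*+\eta(1-W_t)]\le F(x^*)+\omega+\mathbb E[H_\lambda(W_t)-\lambda].\tag{3}$$

*Regret.* Convexity of the loss and the gradient descent bound give
$$\sum_t[W_t(Z_t-Z_t^*)+(\eta_t-\eta)(1-W_t)]\le\frac{D^2+1}{2\gamma}+\frac{n\gamma}2+\gamma\sum_tW_t^2.\tag{4}$$
The first two terms on the right total at most $n\omega$.

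Combine (2), (3), (4) and Lemma 5. The terms in $\Lambda_t$ cancel, and so do the terms in $W_t^2$. What remains is
$$\mathbb EF(\bar x)-F(x^*)\le(7+1+1+10+9)\,\omega=28\omega.\qquad∎$$

## 4. Reduction to Lipschitz functionals

Call a functional $\mathcal T$ on $L^2(0,1)$ *normalized* if it is law-invariant, convex, monotone and 1-Lipschitz. Let $q_Z$ denote the nonincreasing quantile function of $Z$, and let $\langle\cdot,\cdot\rangle$ denote the inner product.

Fenchel duality and the Hardy–Littlewood inequality give the Kusuoka-type representation [14]
$$\mathcal T(Z)=\max_W\{\mathbb E[WZ]-c(W)\}=\max_{\sigma\text{ nonincreasing}}\{\langle\sigma,q_Z\rangle-c(\sigma)\}.\tag{5}$$
The conjugate $c$ is convex, lower semicontinuous and law-invariant. It is finite only when $W\ge0$ and $\|W\|_2\le1$. The variable $W$ may be coupled with $Z$ in any way.

Given $\delta>0$, put $L=\omega_B(\delta)/\delta$ and
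$$\mathcal T(Z)=\inf_{0\le Y\le B}\{\mathcal R(Y)/L+\|(Z-Y)_+\|_2\}.$$
This functional is convex, monotone and 1-Lipschitz. It is law-invariant on simple functions, by measure-preserving rearrangement, and hence everywhere by continuity.

Let $0\le Z\le B$. Taking $Y=Z$ gives $L\mathcal T(Z)\le\mathcal R(Z)$. For any admissible $Y$, (1) gives
$$\mathcal R(Z)\le\mathcal R(\max(Z,Y))\le\mathcal R(Y)+\omega_B(\delta)+L\|(Z-Y)_+\|_2.$$
So $L\mathcal T\le\mathcal R\le L\mathcal T+\omega_B(\delta)$ on such $Z$.

**It therefore suffices to achieve error $C\delta$ for every normalized $\mathcal T$.** The error for $\mathcal R$ is then at most $(C+1)\omega_B(\delta)$. In Sections 5 and 6, $F(x)$ denotes $\mathcal T(\ell(x;S))$.

## 5. The upper bound in Theorem 1

Rescale so that $G=1$. We use at most $2n$ samples to achieve error $C(D+B)/\sqrt n$.

The estimator solves a sequence of increasingly regularized problems, as in iterative localization [15]. Localization alone is not enough here, because the noise in the risk does not shrink with the distance between iterates. We shrink that noise by stratifying the data according to the current loss and freezing the weights of the strata.

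### A comparison lemma

For laws $\nu,\nu'$ with bounded support, define
$$\mathsf d(\nu,\nu')=2\int\big|\sqrt{\nu(z,\infty)}-\sqrt{\nu'(z,\infty)}\big|\,dz.$$
A binomial proportion $\hat p$ from $N$ trials with mean $p$ satisfies
$$\mathbb E(\sqrt{\hat p}-\sqrt p)^2\le1/N,\tag{6}$$
since $(\sqrt{\hat p}-\sqrt p)^2\le(\hat p-p)^2/p$ for $p>0$.

Let a label $A$ have law $\pi$, and let $W$ have conditional quantile function $\sigma_A$ given $A$. Coupling $W$ monotonically with a law $\nu_A$ on each label, (5) gives
$$\mathcal T\Big(\sum_A\pi_A\nu_A\Big)\ge\sum_A\pi_A\langle\sigma_A,q_{\nu_A}\rangle-c(W).\tag{7}$$

**Lemma 6.** $\big|\mathcal T(\sum\pi_A\nu_A)-\mathcal T(\sum\pi_A\nu_A')\big|\le\big(\sum\pi_A\mathsf d(\nu_A,\nu_A')^2\big)^{1/2}$.

*Proof.* Let $\sigma\ge0$ be nonincreasing and put $h(p)=\int_0^p\sigma$. Since $\sigma(u)\le\|\sigma\|_2/\sqrt u$, we have $|h(p)-h(p')|\le2\|\sigma\|_2|\sqrt p-\sqrt{p'}|$. Therefore
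$$\langle\sigma,q_\nu-q_{\nu'}\rangle=\int[h(\nu(z,\infty))-h(\nu'(z,\infty))]\,dz\le\|\sigma\|_2\,\mathsf d(\nu,\nu').$$
Take $W$ optimal for one mixture, so that (7) is an equality for it, and apply (7) to the other. Conclude by Cauchy–Schwarz and $\sum\pi_A\|\sigma_A\|_2^2\le1$. ∎

### The estimator

Set
$$b=80,\qquad M=4b,\qquad K=\lceil\log_2n\rceil,\qquad \beta_k=\frac{M^k}{(D+B)\sqrt n}.$$
Draw one *reference sample* of size $n$. For a set $A$, let $\pi_A$ be the fraction of reference points in $A$.

Stage $k$ starts with a point $x_k$, a width $\tau_k$, and a partition $\mathcal P_k$ of the sample space into $b^k$ cells, some possibly empty. On each cell $A$, the loss $\ell(x_k;\cdot)$ lies in a known interval $[z_A,z_A+\tau_k]$. Initially $x_0$ is arbitrary and there is one cell, with interval $[0,B]$.

For $k=0,\dots,K-1$:

1. Draw a fresh *work sample* of size $n_k=\lfloor n2^{-k-1}\rfloor$. Let $N_A$ be the number of its points in $A$. Let $\hat\nu_A^x$ be the empirical law of $\ell(x;\cdot)$ on those points, or the point mass at $z_A$ if $N_A=0$.
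2. Put $\hat F_k(x)=\mathcal T(\sum_{A\in\mathcal P_k}\pi_A\hat\nu_A^x)$. Let $x_{k+1}$ minimize the convex function $\hat F_k(x)+\beta_k\|x-x_k\|^2$ over $\mathcal X$.
3. On each cell, $\ell(x_{k+1};\cdot)$ lies in a known interval of length $\tau_k+2\|x_{k+1}-x_k\|$. Cut this interval into $b$ equal parts and split the cell accordingly. This defines $\mathcal P_{k+1}$ and $\tau_{k+1}=(\tau_k+2\|x_{k+1}-x_k\|)/b$.

Output $x_K$.

For the analysis, let $P_k=\sum_{A\in\mathcal P_k}\pi_AP(\cdot\mid A)$, and let $F_k$ be the objective under $P_k$. Thus $F_0=F$. Sums over $A\in\mathcal P_k$ omit cells with $\pi_A=0$.

The history $\mathcal H_k$ consists of the earlier work samples and the $\mathcal P_k$-cells of the reference points. For fixed work samples, the reference samples producing a given history form a product of cells. So, given $\mathcal H_k$ and the stage-$k$ work sample, the reference points are independent, and those in $A$ have law $P(\cdot\mid A)$.

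In particular, for a child $A'$ of $A$, the conditional mean of $\pi_{A'}$ is $\pi_AP(A'\mid A)$. By induction, $\mathbb E\sum_{A\in\mathcal P_k}\pi_A/P(A)\le b^k$. The binomial bound $\mathbb E[(N_A+1)^{-1}\mid\mathcal H_k]\le1/((n_k+1)P(A))$ then yields
$$V_k:=\sum_{A\in\mathcal P_k}\frac{\pi_A}{N_A+1},\qquad \mathbb EV_k\le\frac{2(2b)^k}n.\tag{8}$$

### Step 1: refining the strata changes the objective little

We claim that, simultaneously for all $x$,
$$|F_{k+1}(x)-F_k(x)|\le e_k'\,(\tau_k+2\|x-x_k\|),\qquad \mathbb E(e_k')^2\le4b^{k+1}/n.\tag{9}$$

For $A\in\mathcal P_k$, let $\mathsf h_A^2=\sum_{A'}(\sqrt{\pi_{A'}/\pi_A}-\sqrt{P(A'\mid A)})^2$, summed over all $b$ children of $A$. By the triangle inequality in $\mathbb R^b$, every event $E$ satisfies
$$\big|\sqrt{P_{k+1}(E\mid A)}-\sqrt{P_k(E\mid A)}\big|\le\mathsf h_A.$$
On $A$, the loss $\ell(x;\cdot)$ lies in an interval of length $\tau_k+2\|x-x_k\|$. Lemma 6 gives the first part of (9) with $(e_k')^2=4\sum\pi_A\mathsf h_A^2$. By (6), $\mathsf h_A^2$ has conditional mean at most $b/(n\pi_A)$, which gives the second part.

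### Step 2: the empirical minimizer is close to the population minimizer

Let $y$ minimize $F_k(x)+\beta_k\|x-x_k\|^2$ over $\mathcal X$. Put $r=\tau_k+2\|y-x_k\|$ and $u_k=r+2\|x_{k+1}-y\|$. We claim that
$$\beta_k\|x_{k+1}-y\|^2\le e_ku_k,\qquad \mathbb Ee_k^2\le144\,\mathbb EV_k.\tag{10}$$

Condition on $\mathcal H_k$ and on the counts $N_A$. On cell $A$, the loss $\ell(y;\cdot)$ lies in $[a,a+r]$, where $a=z_A-\|y-x_k\|$. This interval also contains $z_A$. Lemma 6 and (6) give
$$\hat F_k(y)\le F_k(y)+r\xi',\qquad \|\xi'\|_2\le\sqrt{8V_k}.\tag{11}$$

Next we bound $\hat F_k$ from below, uniformly in $x$. Apply the minimax theorem to (5), and interchange subdifferential and expectation [16]. This yields a weight $W$ and subgradients $g\in\partial\ell(y;S)$ with $\|g\|\le1$ such that, under $P_k$,
$$F_k(y)=\mathbb E[W\ell(y;S)]-c(W),\qquad \langle\mathbb E[Wg]+2\beta_k(y-x_k),\,x-y\rangle\ge0\quad\forall x\in\mathcal X.\tag{12}$$
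Here $W$ and $g$ are functions of $S$ and an independent uniform variable. For the analysis, attach such a variable to each work point.

Fix a cell with $N_A\ge1$. Write $\mathbb E_A$ and $\hat{\mathbb E}_A$ for its conditional and empirical means. Write $\sigma_A$ and $\hat\sigma_A$ for the corresponding quantile functions of $W$. Let
$$\kappa=\sup_{v\ge0}|(\hat{\mathbb E}_A-\mathbb E_A)(W-v)_+|.$$
Then $\|\kappa\|_2\le4\|\sigma_A\|_2/\sqrt{N_A}$. To see this, symmetrize with random signs $\epsilon_i$, which costs a factor 2, and sort the $W_i$ in decreasing order. The ratios $(W_i-v)_+/W_i$ are nonincreasing and lie in $[0,1]$. By Abel summation, the symmetrized supremum is at most $\max_j|\sum_{i\le j}\epsilon_iW_i|/N_A$. Doob's inequality costs another factor 2.

Since $\int_0^p\sigma_A=\inf_{v\ge0}\{pv+\mathbb E_A(W-v)_+\}$, and likewise for $\hat\sigma_A$, we have $\int_0^p(\hat\sigma_A-\sigma_A)\le\kappa$ for all $p$.

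Now fix $x$, let $t=\|x-y\|$, and put
$$U=\ell(y;S)+\langle g,x-y\rangle-a+t\in[0,r+2t].$$
Let $\hat q_U$ be its empirical quantile function on $A$. The layer-cake formula and the rearrangement inequality give
$$\langle\sigma_A,\hat q_U\rangle\ge\langle\hat\sigma_A,\hat q_U\rangle-(r+2t)\kappa\ge\hat{\mathbb E}_A[WU]-(r+2t)\kappa.$$
Moreover, $\hat{\mathbb E}_A[WU]\ge\mathbb E_A[WU]-r\zeta_1-t\zeta_2-t\zeta_3$. Here the $\zeta_j$ are the norms of the sampling errors in the means of $W(\ell(y;S)-a)/r$, $Wg$ and $W$. Each has $\|\zeta_j\|_2\le\|\sigma_A\|_2/\sqrt{N_A}$.

By convexity, $\ell(x;S)\ge U+a-t$. We conclude that
$$\langle\sigma_A,q_{\hat\nu_A^x}\rangle\ge\mathbb E_A\big[W(\ell(y;S)+\langle g,x-y\rangle)\big]-(r+2t)\xi_A,$$
where $\xi_A=\kappa+\zeta_1+(\zeta_2+\zeta_3)/2$. This variable does not depend on $x$, and $\|\xi_A\|_2\le9\|\sigma_A\|_2/\sqrt{N_A+1}$. If $N_A=0$, both the inequality and the moment bound hold with $\xi_A=\mathbb E_AW$.

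Sum over cells using (7), and put $\xi=\sum\pi_A\xi_A$. By Cauchy–Schwarz, $\|\xi\|_2\le9\sqrt{V_k}$. With (12), we obtain for all $x$
$$\hat F_k(x)+\beta_k\|x-x_k\|^2\ge F_k(y)+\beta_k\|y-x_k\|^2+\beta_kt^2-(r+2t)\xi.$$
The left side at $x=x_{k+1}$ is at most its value at $y$. Together with (11), this proves (10) with $e_k=\xi+\xi'$.

### Step 3: summing the errors

Define the potential
$$\Phi_k=\min_x\{F_k(x)+\beta_k\|x-x_k\|^2\}+\beta_k\tau_k^2.$$
Let $t=\|x_{k+1}-y\|$. We have $r^2\le5(\tau_k^2+\|y-x_k\|^2)$ and $r^2\ge u_k^2/2-4t^2$. By (10),
$$\Phi_k\ge F_k(y)+\beta_ku_k^2/10-e_ku_k.$$
Next, $\tau_{k+1}\le u_k/b$ and $M/b^2=1/20$. Evaluating the minimand of $\Phi_{k+1}$ at $y$, and using (9) and (10),
$$\Phi_{k+1}\le F_k(y)+e_k'u_k+Me_ku_k+\beta_ku_k^2/20.$$
Hence
$$\Phi_{k+1}-\Phi_k\le-\beta_ku_k^2/20+u_k\big(e_k'+(M+1)e_k\big).$$

Since $F_K$ is 1-Lipschitz, $F_K(x_K)\le\Phi_K+1/(4\beta_K)$. Also $\tau_k+2\|x_K-x_k\|\le\sum_{j=k}^{K-1}u_j$. So (9) gives $F(x_K)\le F_K(x_K)+\sum_{j<K}u_j\sum_{k\le j}e_k'$.

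Put $\Gamma_j=(M+1)e_j+e_j'+\sum_{k\le j}e_k'$. Then
$$F(x_K)\le\Phi_0+\frac1{4\beta_K}+\sum_{j<K}\Big(u_j\Gamma_j-\frac{\beta_ju_j^2}{20}\Big)\le\Phi_0+\frac1{4\beta_K}+5\sum_{j<K}\frac{\Gamma_j^2}{\beta_j}.$$
By (8)–(10), $\mathbb E\Gamma_j^2\le C(2b)^j/n$, while $\beta_j=(4b)^j\beta_0$. The expected sum is therefore at most $C/(n\beta_0)$. Finally, $\beta_K\ge n\beta_0$ and $\Phi_0\le\min F+\beta_0(D^2+B^2)$. Thus
$$\mathbb EF(x_K)-\min F\le C(D+B)/\sqrt n.$$
Together with Sections 2 and 4, this proves Theorem 1. ∎

## 6. One pass for every risk measure: proof of Theorem 3

Rescale so that $B=G=1$. Three online learners will choose the decision, the quantiles of the loss, and the function $\sigma$ in (5).

### Discretization

Let $K$ be minimal with $m=2^K-1\ge n$, and put $\alpha_i=i/m$. For $\mu\in\mathbb R_+^m$, let $\sigma_\mu=\sum_i\mu_i\mathbf 1_{(0,\alpha_i]}$ and $c(\mu)=c(\sigma_\mu)$.

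Averaging $\sigma$ over the $m$ grid cells does not increase $c$, by Jensen's inequality over cyclic shifts within cells. For $Z\in[0,1]$, this averaging changes $\langle\sigma,q_Z\rangle$ by at most $m^{-1/2}$, because $q_Z$ is that close in $L^2$ to its own cell averages. Hence
$$\mathcal T(Z)\le\max_\mu\{\langle\sigma_\mu,q_Z\rangle-c(\mu)\}+n^{-1/2}.\tag{13}$$
Put $h_i(y,\eta)=\alpha_i\eta_i+(y-\eta_i)_+$. The Rockafellar–Uryasev formula [17] gives
$$\langle\sigma_\mu,q_Z\rangle=\min_{\eta\in\mathbb R^m}\mathbb E\langle\mu,h(Z,\eta)\rangle.\tag{14}$$
For $Z\in[0,1]$, the minimum is attained at $\eta_i(Z)=\min\{z\ge0:\mathbb P(Z>z)\le\alpha_i\}$.

We parametrize nonincreasing sequences in $[0,1]$ by $\eta_i=\sum_{j\ge i}p_j$, where $p$ is a probability vector on $\{0,\dots,m\}$.

### Geometry

For $0\le k<K$, let $I_k=\{2^k,\dots,2^{k+1}-1\}$, $i_k=\max I_k$ and $a_k=2^k/m$. Define
$$\|\mu\|^2=\sum_ka_k\|\mu_{I_k}\|_{1+1/K}^2,\qquad Q(y,\eta)=\sum_k\frac{(y-\eta_{i_k})_+^2}{a_k}.$$
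We need four facts.

**(a)** The function $\frac K2\|\cdot\|^2$ is 1-strongly convex for this norm, by the standard $\ell_p$ inequality [10]. Dually, $\frac12\|\cdot\|_*^2$ is $K$-smooth.

**(b)** If $c(\mu)<\infty$, then $\|\mu\|^2\le\sum_ka_k\sigma_\mu(a_k)^2\le2\|\sigma_\mu\|_2^2\le2$.

**(c)** The dual norm satisfies
$$\|h(y,\eta)\|_*^2=\sum_k\frac{\|h_{I_k}\|_{K+1}^2}{a_k}\le4\sum_k\frac{(2a_k+(y-\eta_{i_k})_+)^2}{a_k}\le32+8Q(y,\eta).$$

**(d)** For $Z\in[0,1]$,
$$\mathbb EQ(Z,\eta(Z))\le\int_0^1\sum_{k:\ \mathbb P(Z>z)\le2a_k}\frac{\mathbb P(Z>z)}{a_k}\,dz\le4.$$

### The algorithm

Let $\lambda=\sqrt{(D^2+K)/n}$. Start from any $x_1$ and the uniform $p_1$. At step $t$, let $\eta_t$ correspond to $p_t$, and set
$$\mu_t=\arg\max_{\mu\ge0}\Big\{\Big\langle\mu,\sum_{s<t}h^{(s)}\Big\rangle-t\,c(\mu)-\frac K{2\lambda}\|\mu\|^2\Big\},$$
$$f_t(y,\eta)=\langle\mu_t,h(y,\eta)\rangle+8\lambda Q(y,\eta).$$
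Observe $Z_t=\ell(x_t;S_t)$ and a subgradient $g_t$. Compute
$$Y_t=\arg\min_y\Big\{f_t(y,\eta_t)+\frac{(Z_t-y)^2}{2\lambda}\Big\},\qquad W_t=\frac{Z_t-Y_t}\lambda,\qquad h^{(t)}=h(Y_t,\eta_t).$$

We can write $f_t=\sum_i[\mu_{t,i}\alpha_i\eta_i+\varphi_i(y-\eta_i)]$ with each $\varphi_i$ convex and nondecreasing. Optimality of $Y_t$ gives $W_t=\sum_iw_i$ for some $w_i\in\partial\varphi_i(Y_t-\eta_{t,i})$, all nonnegative. Put
$$v_{t,j}=\sum_{i\le j}(\mu_{t,i}\alpha_i-w_i).$$
Since $\sum_i\mu_{t,i}\alpha_i=\|\sigma_{\mu_t}\|_1\le1$, we have $v_{t,j}\in[-W_t,1]$.

Update $x_t$ by projected gradient descent on $W_tg_t$, and $p_t$ by exponential weights on $v_t$. Both use step size $\lambda/2$. Output the average $\bar x$.

### Analysis

Let $x^*$ minimize $F$. Put $Z_t^*=\ell(x^*;S_t)$, and let $p^*$ correspond to the quantile vector $\eta^*=\eta(Z_t^*)$. Write $Q_t=Q(Y_t,\eta_t)$.

The pair $(W_t,v_t)$ is a subgradient of $f_t$ in $(y,p)$ at $(Y_t,p_t)$. Also $Z_t^*-Y_t\ge\lambda W_t-\langle g_t,x_t-x^*\rangle$. Therefore
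$$\langle\mu_t,h^{(t)}\rangle+8\lambda Q_t+\lambda W_t^2\le f_t(Z_t^*,\eta^*)+\langle W_tg_t,x_t-x^*\rangle+\langle v_t,p_t-p^*\rangle.$$
By (5), (14) and (d), $\mathbb E_tf_t(Z_t^*,\eta^*)-c(\mu_t)\le F(x^*)+32\lambda$. The two regret bounds then give
$$\mathbb E\sum_t\Big[\langle\mu_t,h^{(t)}\rangle-c(\mu_t)+8\lambda Q_t+\frac\lambda2W_t^2\Big]\le nF(x^*)+33\lambda n+\frac{D^2+2K}\lambda.\tag{15}$$

Next, for $\mu$ with $c(\mu)<\infty$, the map $Z\mapsto\langle\sigma_\mu,q_Z\rangle$ is convex, monotone and 1-Lipschitz in $L^2$. Since $Z_t=Y_t+\lambda W_t$, (14) bounds its value at $\ell(x_t;S)$ by $\langle\mu,\mathbb E_th^{(t)}\rangle+\frac\lambda2(1+\mathbb E_tW_t^2)$. With (13),
$$nF(\bar x)\le\sqrt n+\max_\mu\sum_t[\langle\mu,\mathbb E_th^{(t)}\rangle-c(\mu)]+\frac\lambda2\sum_t(1+\mathbb E_tW_t^2).\tag{16}$$

To bound this maximum, let
$$\Theta_t=\max_\mu\Big\{\sum_{s\le t}[\langle\mu,h^{(s)}\rangle-c(\mu)]-\frac K{2\lambda}\|\mu\|^2\Big\},$$
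where $\mu$ ranges over the domain of $c$. Then $\Theta_0\le0$, and strong convexity gives
$$\Theta_t\le\Theta_{t-1}+\langle\mu_t,h^{(t)}\rangle-c(\mu_t)+\tfrac\lambda2\|h^{(t)}\|_*^2.$$
By (b), removing the regularizer from $\Theta_n$ costs at most $K/\lambda$.

By the smoothness in (a), the martingale $\sum_t(\mathbb E_th^{(t)}-h^{(t)})$ has expected squared dual norm at most $4K\sum_t\mathbb E\|h^{(t)}\|_*^2$. So replacing $h^{(t)}$ by $\mathbb E_th^{(t)}$ inside the maximum costs, in expectation, at most
$$\Big(8K\sum_t\mathbb E\|h^{(t)}\|_*^2\Big)^{1/2}\le\frac{4K}\lambda+\frac\lambda2\sum_t\mathbb E\|h^{(t)}\|_*^2.$$
By (c), the expected maximum in (16) is therefore at most
$$\mathbb E\sum_t[\langle\mu_t,h^{(t)}\rangle-c(\mu_t)+8\lambda Q_t]+32\lambda n+5K/\lambda.$$
Combining this with (15) and (16),
$$\mathbb EF(\bar x)-F(x^*)\le\frac1{\sqrt n}+66\lambda+\frac{D^2+7K}{n\lambda}\le C\,\frac{D+\sqrt{\log2n}}{\sqrt n}.$$
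Section 4 now gives Theorem 3. ∎

## 7. Evaluating the rate

Take $B=GD=1$. We compute the supremum of $\mathbb E[wZ]$ over $w\in\mathcal U$ and $0\le Z\le1$ with $\mathbb EZ^2\le1/n$. Write $k_*=k/(k-1)$.

**Any φ-ball.** Scaled indicators give the lower bound in the table. For the upper bound, apply Carathéodory's theorem to the mean of $(w,\phi(w),Z^2,wZ)$. We may thus assume that $(w,Z)$ has at most five atoms. An atom of mass $p$ has $pw\le\mathcal R(\mathrm{Bernoulli}(p))$ and $Z\le\min(1,1/\sqrt{np})$.

**Norm balls with $2\le k\le\infty$.** Interpolation with $\|w\|_1=1$ gives $\|w\|_2^2\le A^{k_*}$, and Cauchy–Schwarz gives the upper bound. It is attained by $w=\mathbf 1_E/p$ and a multiple of $\mathbf 1_E$, where $\mathbb P(E)=p=A^{-k_*}$. The cases $k=2$ and $k=\infty$ are the χ² ball and CVaR.

**Norm balls with $1<k<2$.** Hölder's inequality gives $\mathbb E[wZ]\le An^{-1/k_*}$. For the lower bound, let $\mathbb P(E)=1/n$, $Z=\mathbf 1_E$ and $w=1-\theta+\theta n\mathbf 1_E$, with $\theta\in[0,1]$. Then $\mathbb E[wZ]\ge\theta$ and $\|w\|_k\le1+\theta n^{1/k_*}$.

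**KL balls.** The same $w$ has divergence at most $\theta\log n$, which gives the lower bound. For the upper bound, use $\mathbb E[wZ]\le(\rho+\log\mathbb Ee^{tZ})/t$ and $e^{tZ}\le1+tZ+e^tZ^2$, with $t=\log n$.

**The last row.** This risk equals $\int_0^1q_Z(u)/(2\sqrt u)\,du$. Splitting the integral at $u=1/n$ bounds it by $(1+\frac12\sqrt{\log n})/\sqrt n$. The choice $q_Z(u)=\min(1,(nu)^{-1/2})/\sqrt{1+\log n}$ matches this up to a constant.

By (6), the plug-in estimate of this last risk for one fixed loss has expected error at most $n^{-1/2}$. So dimension-free optimization of a risk measure can be strictly harder than estimating it.
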